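\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem*{thma}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Hilbert's tenth problem for multilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an algorithm which decides whether a polynomial of degree at most one in each variable has an integer zero. Neither the number of variables nor the total degree is restricted. We also show that every homogeneous polynomial of this kind with relatively prime coefficients and positive degree represents all integers.
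\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

One learns in a first course on number theory that the equation $a_1x_1+\dots+a_nx_n=b$ has a solution in integers exactly when $\gcd(a_1,\dots,a_n)$ divides $b$. \textsc{Hilbert's} tenth problem asks for a test of this kind for arbitrary polynomial equations. By the theorem of \textsc{Davis}, \textsc{Putnam}, \textsc{Robinson} and \textsc{Matiyasevich} \cite{Mat} there is none, and one is led to look for classes of equations for which a test does exist.

If one restricts the total degree, the main positive result is due to \textsc{Siegel} \cite{Sie}, who found an algorithm for one quadratic equation in any number of variables, see also \textsc{Grunewald} and \textsc{Segal} \cite{GSe}. Degree four is undecidable. One can instead restrict the degree in each variable separately. Then degree two is already undecidable, see Section \ref{s:number}, and only one case remains. We call a polynomial \emph{multilinear} if it has degree at most one in each variable, that is, if it has the form
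$$P=\sum_{I\subset\{1,\dots,n\}}c_I\prod_{i\in I}x_i .$$
It need not be homogeneous.

\medskip\noindent
{\bf Hilbert's tenth problem for multilinear equations:}

{\sl Is there an algorithm which decides whether a given multilinear polynomial with integer coefficients has an integer zero?}

\medskip
Equations $F=b$ with $F$ multilinear and homogeneous were studied from this point of view by \textsc{B\"ottcher} and \textsc{Fukshansky} \cite{BF}. They gave sufficient conditions for $F$ to represent every integer, for instance that its nonzero coefficients be pairwise coprime, together with search bounds. They left open whether it is enough that the coefficients have no common divisor. We are not aware of an earlier decision procedure for general multilinear equations.

Congruences alone cannot settle the question. Consider
\begin{equation}\label{e:example}
y(8x+8z+3)+(8x+2)(8z+1)+2=0 .
\end{equation}
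This equation is solvable in every $\Z_p$, since the coefficient of $y$ can be made a unit. In an integer solution $8x+8z+3$ would divide $(8z+1)^2-2$. That is impossible, because all prime factors of the latter number are $\equiv\pm1 \pmod 8$. This is an integral \textsc{Brauer--Manin} obstruction in the sense of \textsc{Colliot-Th\'el\`ene} and \textsc{Xu} \cite{CTX1}. Under suitable isotropy hypotheses this obstruction is known to be the only one for affine quadrics \cite{CTX1}, and for certain one-parameter families of quadrics and of homogeneous spaces \cite{CTX2}, \cite{CTH}.

We answer the question in full.

\begin{thma}[see Theorem \ref{t:main}]
There is an algorithm which, given $n$ and a multilinear polynomial $P\in\Z[x_1,\dots,x_n]$, decides whether $P$ has a zero in $\Z^n$.
\end{thma}

We also settle the case left open in \cite{BF}, see Theorem \ref{t:forms}. The Main Theorem does not extend to systems of two multilinear equations.

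The proof rests on a dichotomy. Either $P$ has a special shape, and a size estimate reduces the equation to finitely many equations in fewer variables, or the \textsc{Brauer--Manin} obstruction is the only obstruction to an integer zero. No smoothness is assumed. For the second alternative we use the fibration method and the ``formal lemma'' of \textsc{Harari} \cite{Har}, which were carried over to integral points by \textsc{Colliot-Th\'el\`ene} and \textsc{Harari} \cite{CTH}. What is new is a tower of fibrations of a multilinear hypersurface which has local sections everywhere, is unbounded in the right way at the real place, and ends with lines or with surfaces $uu'=\Delta(t)$.

Section \ref{s:overview} contains the precise statements and the algorithm. In Section \ref{s:tower} we describe the tower and use it to produce integer zeros. The lemmas needed on the way are proved in Sections \ref{s:tech1} and \ref{s:tech2}. Homogeneous polynomials are treated in Section \ref{s:forms}, and systems in the last section.

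\section{Statement of the results and outline of the proof}\label{s:overview}

When we speak of a polynomial in $n$ variables we assume that all of them occur in it. The factors of a multilinear polynomial are multilinear and involve disjoint sets of variables. An irreducible multilinear polynomial defines a rational, geometrically integral hypersurface, since one can solve for any of its variables.

These are our two results.

\begin{Thm}\label{t:main}
It is decidable whether a multilinear polynomial with integer coefficients has an integer zero.
\end{Thm}

\begin{Thm}\label{t:forms}
Let $F\in\Z[x_1,\dots,x_n]$ be multilinear and homogeneous of positive degree. If the greatest common divisor of its coefficients is $1$, then $F(\Z^n)=\Z$.
\end{Thm}

The special shape mentioned in the introduction is the following.

\begin{Def}
A multilinear polynomial $P$ over $\Q$ is of \emph{product type} if
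$$P=R(Q_1,\dots,Q_m),\qquad m\ge2,$$
where the $Q_i$ are nonconstant multilinear polynomials over $\Q$ in disjoint sets of variables, and $R\in\Q[y_1,\dots,y_m]$ is multilinear and contains the monomial $y_1\cdots y_m$.
\end{Def}

A reducible polynomial is of product type. The homogeneous part of highest degree of a polynomial of product type is reducible.

Now let $P$ be irreducible and let $X\subset\A^n_\Q$ be its zero set. For a smooth dense open set $U\subset X$ put
$$U_p=U(\Q_p)\cap\Z_p^n,\qquad U_\infty=U(\R).$$
A class $\alpha\in\Br(U)$ has at each $x\in U_v$ a local invariant $\inv_v\alpha(x)\in\Q/\Z$, which is a locally constant function of $x$. The local invariants of a class in $\Br(\Q)$ are almost all zero and have sum zero; we refer to this as reciprocity. For these and other standard facts on Brauer groups and residues see \cite{CTS}.

\begin{Def}\label{d:obs}
An \emph{obstruction} for $P$ consists of a smooth dense open set $U\subset X$, a finite set $S$ of places containing $\infty$, and a finite set $\mathcal A\subset\Br(U)$ such that
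\begin{itemize}
\item[(i)] $\alpha(x)=0$ for all $\alpha\in\mathcal A$, all $p\notin S$ and all $x\in U_p$, and
\item[(ii)] there is no $(x_v)\in\prod_{v\in S}U_v$ with $\sum_{v\in S}\inv_v\alpha(x_v)=0$ for all $\alpha\in\mathcal A$.
\end{itemize}
\end{Def}

This is a finite form of the integral \textsc{Brauer--Manin} obstruction which makes sense for singular $X$. The case $\mathcal A=\emptyset$ accounts for the failure of local solvability. The next three statements are proved in later sections.

\begin{Lem}\label{l:sound}
An irreducible multilinear polynomial which has an obstruction has no integer zero.
\end{Lem}

\begin{Lem}\label{l:search}
There is a procedure which, given an irreducible multilinear polynomial, stops if and only if the polynomial has an obstruction.
\end{Lem}

\begin{Prop}\label{p:main}
Let $P\in\Z[x_1,\dots,x_n]$, $n\ge2$, be multilinear and not of product type. If $P$ has no obstruction, then it has an integer zero.
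\end{Prop}

\begin{proof}[Proof of Theorem \ref{t:main}]
The algorithm is recursive in the number $n$ of variables, the cases $n\le1$ being trivial.

We first test whether $P$ is of product type, by going through all partitions of the variables into $m\ge2$ blocks $V_i$. We may require $Q_i(0)=0$. Then $P-P|_{V_i=0}$ must be the product of $Q_i$ and a nonzero polynomial in the other variables. This determines $Q_i$ up to a scalar, and finding $R$ is linear algebra.

Suppose that $P$ is of product type. After rescaling $P$ and the $Q_i$ we may assume that $R$ and the $Q_i$ have integer coefficients. Let $N$ be the sum of the absolute values of the coefficients of $R$. If $|y_i|>N$ for all $i$, then the term of $R$ containing $y_1\cdots y_m$ exceeds the sum of all the others in absolute value, so $R(y)\ne0$. Hence $P$ has an integer zero if and only if, for some $i$ and some integer $c$ with $|c|\le N$, the two equations
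$$Q_i=c,\qquad R(Q_1,\dots,Q_{i-1},c,Q_{i+1},\dots,Q_m)=0$$
are both solvable. They have no variable in common, so they can be treated separately. Each is multilinear in fewer than $n$ variables.

Suppose that $P$ is not of product type. We run through $\Z^n$ looking for a zero, and at the same time run the procedure of Lemma \ref{l:search}. By Proposition \ref{p:main} one of the two searches stops. If the second one does, there is no zero by Lemma \ref{l:sound}.
\end{proof}

\section{A tower of fibrations}\label{s:tower}

In this section $P$ is as in Proposition \ref{p:main}.

\subsection{Coordinates}
For a set $I$ of variables let $\partial_I$ be the product of the corresponding partial derivatives. A \emph{circuit} is a minimal set $I$ with $\partial_IP=0$. It has at least two elements. For a nonempty set $V$ of variables, regard $P$ as a polynomial in $V$ whose coefficients are polynomials in the other variables. We denote by $G_V$ the greatest common divisor, over $\Q$, of the coefficients of the nonconstant monomials.

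\begin{Lem}\label{l:order}
The variables can be named $z_1,\dots,z_l,x_1,\dots,x_k$, with $l\ge0$, in such a way that $\{x_1,\dots,x_k\}$ is a circuit and, for each $j$, the variable $z_j$ does not occur in $G_V$ for $V=\{z_{j+1},\dots,z_l,x_1,\dots,x_k\}$.
\end{Lem}

We fix such names. By the definition of a circuit
$$P=\sum_{i=1}^k a_i\prod_{j\ne i}x_j+(\text{terms of degree}\le k-2\text{ in }x),\qquad 0\ne a_i\in\Z[z].$$
Put $u_0=P$ and $u_i=\partial u_{i-1}/\partial x_i$ for $1\le i\le k-1$. Then $u_{k-1}=a_k$ and
\begin{equation}\label{e:chain}
u_{i-1}=x_iu_i+w_i,\qquad u_i,w_i\in\Z[z,x_{i+1},\dots,x_k],
\end{equation}
where $x_{i+1}\cdots x_k$ has coefficient $a_i$ in $w_i$. Let
$$\lambda=(\lambda_1,\dots,\lambda_r)=(z_1,\dots,z_l,u_{k-2},u_{k-3},\dots,u_2),\qquad t=x_k .$$
For $k\le3$ this means $\lambda=z$.

Assume $k\ge3$. Put $u=u_1$ and $h=u_2\cdots u_{k-1}$. Note that $h$ is a multilinear polynomial in $\lambda$. On $X$ we have $u_0=0$. Solving \eqref{e:chain} for $x_{k-1},\dots,x_1$ in turn, we obtain an isomorphism
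\begin{equation}\label{e:Y}
Y:=X\cap\{hu\neq0\}\;\cong\;\{(\lambda,u,t): h(\lambda)\ne0,\ u\ne0\}.
\end{equation}
Here $x_3,\dots,x_k$ become elements of $\Z[\lambda,1/h][t]$. By descending induction, \eqref{e:chain} gives $\deg_tx_i=\sum_{j>i}\deg_tx_j>0$ for $3\le i<k$.

Write $P=u_2x_1x_2+Bx_1+Cx_2+D$ with $B,C,D$ free of $x_1$ and $x_2$. Then
\begin{equation}\label{e:surface}
u_2P=uu'-\Delta,\quad\text{where } u=u_2x_2+B,\quad u'=u_2x_1+C,\quad \Delta=BC-u_2D .
\end{equation}
Both $B$ and $C$ contain the monomial $x_3\cdots x_k$. So they have degree $\delta=\sum_{j\ge3}\deg_tx_j$ in $t$, while $\deg_tD\le\delta$ and $\deg_tu_2=0$. Therefore
\begin{equation}\label{e:deg}
\Delta\in\Z[\lambda,1/h][t]\quad\text{has degree }2\delta>0\text{ in }t .
\end{equation}

If $k=2$ we put $h=a_2$ and $Y=X\cap\{h\ne0\}\cong\{(\lambda,t):h(\lambda)\ne0\}$. In this case the coordinate $u$ is to be omitted in all that follows.

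Let $K_j=\Q(\lambda_1,\dots,\lambda_j)$. We view $K_j$ as the function field of the affine line over $K_{j-1}$. A \emph{section at level $j$} is a point of $X(K_j)$ at which the functions $\lambda_1,\dots,\lambda_j$ take the values $\lambda_1,\dots,\lambda_j\in K_j$.

\begin{Lem}\label{l:section}
Let $U\subset X$ be dense and open, let $1\le j\le r$, and let $e$ be a closed point of $\A^1_{K_{j-1}}$. Then there is a section at level $j$ which lies in $U(K_j)$ and whose $n$ coordinates are regular at $e$.
\end{Lem}

Lemmas \ref{l:order} and \ref{l:section} are proved in Section \ref{s:tech1}.

\subsection{Brauer classes}
We need the following known results.

\begin{Thm}[\textsc{Faddeev}, see {\cite[Section 6.4]{GSz}}]\label{t:faddeev}
For a field $K$ of characteristic zero, the residues at the closed points $e$ of $\A^1_K$ give a split exact sequence
$$0\to\Br(K)\to\Br(K(s))\to\bigoplus_eH^1(\kappa(e),\Q/\Z)\to0 .$$
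\end{Thm}

\begin{Thm}[\textsc{Harari} {\cite[Th\'eor\`eme 2.1.1]{Har}}, see {\cite[Section 13.4]{CTS}}]\label{t:harari}
Let $V$ be a smooth geometrically integral variety over $\Q$ with a model $\mathcal V$ over some $\Z[1/N]$, and let $U\subset V$ be dense and open. If $\alpha\in\Br(U)$ does not belong to $\Br(V)$, then for infinitely many $p$ there is a point $x\in U(\Q_p)\cap\mathcal V(\Z_p)$ with $\alpha(x)\ne0$.
\end{Thm}

\begin{Thm}[\textsc{Hilbert} irreducibility, see {\cite[Chapter 9]{Ser}}]\label{t:hilbert}
Let $f\in\Q[s,y_1,\dots,y_q]$ be irreducible and of positive degree in $y$. The integers $m$ for which $f(m,y)$ is not irreducible have density zero.
\end{Thm}

For $k\ge3$ let $L$ be the splitting field of $\Delta$ over $K_r$, and let $H$ be the finite group of characters $\operatorname{Gal}(L/K_r)\to\Q/\Z$. For $k=2$ put $H=0$. Each $\chi\in H$ gives a class $(\chi,u)\in\Br(\Q(X))$ of a cyclic algebra. We now correct these classes by classes depending only on $\lambda$.

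\begin{Lem}\label{l:classes}
There are a nonzero polynomial $g_0(\lambda)$ divisible by $h$ and a homomorphism $\chi\mapsto\beta_\chi$ from $H$ to $\Br(\{g_0\ne0\})$ such that the classes
$$\alpha_\chi=(\chi,u)-\beta_\chi$$
are defined on $U=Y\cap\{g_0\ne0\}$ and have the following property for $1\le j\le r$.

For every $(m_1,\dots,m_{j-1})\in\Z^{j-1}$ outside a proper Zariski closed set there is a finite set $S$ of primes such that, for all but finitely many $m_j\in\Z$ and for every $p\notin S$, some $x\in U_p$ satisfies
$$\lambda_i(x)=m_i\quad(1\le i\le j),\qquad \alpha_\chi(x)=0\quad(\chi\in H).$$
\end{Lem}

\begin{proof}
We start with $\alpha_\chi=(\chi,u)$, defined on a set $U=Y\cap\{g_0\ne0\}$, and modify these classes for $j=r,r-1,\dots,1$ in turn.

At level $j$ choose one section $\sigma\in U(K_j)$. At all but finitely many closed points $e$ of $\A^1_{K_{j-1}}$ it is regular and all $\sigma^*\alpha_\chi$ are unramified. For these $e$ put $\sigma_e=\sigma$. For the others let $\sigma_e\in U(K_j)$ be given by Lemma \ref{l:section}. By Theorem \ref{t:faddeev} there are classes $\gamma_\chi\in\Br(K_j)$, additive in $\chi$, which at each $e$ have the same residue as $\sigma_e^*\alpha_\chi$. Replace $\alpha_\chi$ by $\alpha_\chi-\gamma_\chi$, and multiply $g_0$ by a polynomial in $\lambda_1,\dots,\lambda_j$ so that the $\gamma_\chi$ are defined on $\{g_0\ne0\}$. Now $\sigma_e^*\alpha_\chi$ is unramified at $e$ for every $e$, and the $\sigma_e$ still lie in $U$. Both facts survive the later modifications, which come from $K_{j-1}$.

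It remains to verify the stated property. By construction $\A^1_{K_{j-1}}$ is covered by finitely many open sets $W$, each with a section $\sigma_W\colon W\to X$, such that $\sigma_W$ maps a dense open part of $W$ into $U$ and all $\sigma_W^*\alpha_\chi$ extend to $\Br(W)$. These finitely many data spread out over a dense open subset of $\A^{j-1}_\Q$. Specializing at a point $(m_1,\dots,m_{j-1})$ of this subset gives data of the same kind on $\A^1_\Q$. They in turn spread out to an open cover of $\A^1_{\Z[1/N]}$ for some $N$.

Let $p\nmid N$. An integer $m_j$ is a $\Z_p$-point of one of the sets $W$, and then $x=\sigma_W(m_j)$ lies in $\Z_p^n$. Apart from finitely many $m_j$, which do not depend on $p$, we have $x\in U$, and $\alpha_\chi(x)$ comes from $\Br(\Z_p)=0$.
\end{proof}

Let $\cB=\{\alpha_\chi:\chi\in H\}$. Let $\cB_0\subset\cB$ be the subgroup of those classes which vanish identically on $U_p$ for almost all $p$. By Theorem \ref{t:harari} the classes in $\cB_0$ extend to the smooth locus of $X$, and in particular to $Y$.

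\subsection{The real place}
We shall choose integer values for $\lambda_1,\lambda_2,\dots$ one after the other, subject to congruences. Their size cannot be controlled, so we need regions in which each coordinate may be taken large.

\begin{Def}
A subset of $\R^0$ is \emph{wide} if it is nonempty. For $r\ge1$, a set $\Omega\subset\R^r$ is \emph{wide} if the slice $\Omega_m=\{y:(m,y)\in\Omega\}$ is wide for all $m$ in some half-line.
\end{Def}

\begin{Lem}\label{l:wide}
Let $h,g$ be nonzero real polynomials on $\R^r$, with $h$ multilinear, and let $\Omega_0$ be a connected component of $\{h\ne0\}$. Then some connected component of $\Omega_0\cap\{g\ne0\}$ is wide.
\end{Lem}

\begin{proof}
Starting from a point of $\Omega_0$, the first coordinate can be moved to infinity in at least one direction without meeting $\{h=0\}$, since $h$ has degree at most one in it. The corresponding slices of $\Omega_0$ contain components of $\{h(m,\cdot)\ne0\}$. By induction $\Omega_0$ is wide.

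It now suffices to show the following: if a wide set is covered by $\{g=0\}$ and finitely many semialgebraic sets $\Omega^i$, then one of the $\Omega^i$ is wide. By induction, for all but finitely many $m$ in a half-line, some slice $\Omega^i_m$ is wide. For each $i$ the set of such $m$ is semialgebraic by the \textsc{Tarski--Seidenberg} theorem. One of these sets is unbounded, and so contains a half-line.
\end{proof}

\subsection{Integer zeros}

\begin{proof}[Proof of Proposition \ref{p:main}]
Let $f\in\Q[\lambda,T]$ be monic in $T$ and the minimal polynomial of a generator of $L$ over $K_r$. For $k=2$ take $f=T$. Let $g(\lambda)$ be a nonzero multiple of $g_0$ which vanishes on the closed sets excluded in Lemma \ref{l:classes}. For $k\ge3$ we also choose it so that over $\{g\ne0\}$ the polynomial $f$ defines an \'etale Galois cover, on which $\Delta$ splits into linear factors and has invertible leading coefficient.

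We call $m\in\Z^j$ \emph{general} if, after the substitution $(\lambda_1,\dots,\lambda_j)=m$, the polynomial $g$ is nonzero and $f$ is irreducible. A point $x\in U_v$ defines a character
$$\iota_v(x)\in\Hom(\cB,\Q/\Z),\qquad \alpha\mapsto\inv_v\alpha(x).$$

\medskip\noindent
{\bf Step 1: local points.} Fix a point $x^0\in U(\Q)$. Choose a finite set $S\ni\infty$ of places such that for $p\notin S$ the group $\cB_0$ vanishes on $U_p$, the point $x^0$ lies in $U_p$, and $\iota_p(x^0)=0$. As $(U,S,\cB_0)$ is not an obstruction, there are $x_v\in U_v$, $v\in S$, such that $\sum_{v\in S}\iota_v(x_v)$ vanishes on $\cB_0$.

In the coordinates \eqref{e:Y}, the component of $Y(\R)$ containing $x_\infty$ is $\Omega_0\times\{\varepsilon u>0\}\times\R$, where $\varepsilon=\pm1$ and $\Omega_0$ is a component of $\{h\ne0\}$. The classes of $\cB_0$ are constant on it. Let $\Omega$ be a wide component of $\Omega_0\cap\{g\ne0\}$. We may move $x_\infty$ into the connected set $\Omega\times\{\varepsilon u>0\}\times\R\subset U(\R)$. On this set $\iota_\infty$ has a constant value $\theta$.

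The next argument is \textsc{Harari's} formal lemma. Let $\Gamma\subset\Hom(\cB,\Q/\Z)$ be the subgroup generated by the characters which lie in $\iota_p(U_p)$ for infinitely many $p$. Its annihilator is $\cB_0$, so $\sum_{v\in S}\iota_v(x_v)\in\Gamma$. Since $\Gamma$ is finite, the negative of this element is a sum of characters $\iota_p(x_p)$ with distinct primes $p\notin S$. At all remaining primes we put $x_p=x^0$. We have obtained the case $j=0$ of the following statement.

\medskip
$(\star_j)$ {\sl There are a general $m\in\Z^j$ for which the slice $\Omega_m$ is wide, and for every prime $p$ a point $x_p\in U_p$ with $(\lambda_1,\dots,\lambda_j)(x_p)=m$, such that almost all $\iota_p(x_p)$ are zero and $\theta+\sum_p\iota_p(x_p)=0$.}

\medskip\noindent
{\bf Step 2: from $(\star_{j-1})$ to $(\star_j)$.} Let $S$ be the set of primes given by Lemma \ref{l:classes} for $m\in\Z^{j-1}$, enlarged so that $\iota_p(x_p)=0$ for $p\notin S$. The set $U_p$ is open in the $p$-adic space with coordinates $(\lambda,u,t)$, and $\iota_p$ is locally constant. So for $p\in S$ we can change the coordinate $\lambda_j$ of $x_p$ to any integer $m_j$ close enough to $\lambda_j(x_p)\in\Z_p$, without changing $\iota_p(x_p)$. This is possible for all $m_j$ in an arithmetic progression.

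By Theorem \ref{t:hilbert} and the definition of a wide set, this progression contains an $m_j$ such that $(m,m_j)$ is general, $\Omega_{(m,m_j)}$ is wide, and $m_j$ is not one of the exceptions in Lemma \ref{l:classes}. That lemma supplies new points $x_p$ with $\iota_p(x_p)=0$ for all $p\notin S$. This proves $(\star_j)$.

\medskip\noindent
{\bf Step 3: the last fiber.} Take $m\in\Z^r\cap\Omega$ and points $x_p$ as in $(\star_r)$. From now on $\lambda=m$.

If $k=2$, choose an integer $t$ close to $t(x_p)$ for all $p\mid h(m)$. The point $(m,t)$ of $Y$ is integral at these primes by approximation, and at all others by \eqref{e:chain}.

Let $k\ge3$. Since $m$ is general, $L$ specializes to a Galois extension $L_m$ of $\Q$ with the same group, in which the nonconstant polynomial $\Delta(t)$ splits. The classes $\beta_\chi(m)$ belong to $\Br(\Q)$. Put $b_p=u(x_p)\in\Z_p\setminus\{0\}$ and $b_\infty=\varepsilon$. By reciprocity, $(\star_r)$ gives
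\begin{equation}\label{e:rec}
\sum_v\inv_v(\chi,b_v)=0\qquad\text{for all characters $\chi$ of }\operatorname{Gal}(L_m/\Q).
\end{equation}
Let $S$ be a finite set of primes containing those which contribute to \eqref{e:rec}, divide $h(m)$, or ramify in $L_m$. Put $c=\varepsilon\prod_{p\in S}p^{v_p(b_p)}$. Subtracting from \eqref{e:rec} the reciprocity law for $(\chi,c)$, we get
$$\sum_{p\in S}\inv_p(\chi,b_p/c)=0 .$$
Thus the unit id\`ele with components $b_p/c$ at $p\in S$, and $1$ elsewhere, acts trivially on the maximal abelian subfield of $L_m$.

Let $M$ be a high power of $\prod_{p\in S}p$, and let $\rho\in(\Z/M)^\times$ be the class of this id\`ele. By class field theory the automorphism $\zeta_M\mapsto\zeta_M^\rho$ is the identity on $L_m\cap\Q(\zeta_M)$. It therefore extends to an automorphism of $L_m(\zeta_M)$ over $L_m$. By \textsc{Chebotarev's} theorem, infinitely many primes $\ell\equiv\rho\pmod M$ split completely in $L_m$. Choose such an $\ell\notin S$, so large that $\Delta$ has a root modulo $\ell$.

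Put $u=c\ell$. This integer is close to $b_p$ for $p\in S$. Choose an integer $t$ which is close to $t(x_p)$ for $p\in S$ and satisfies $\Delta(t)\equiv0\pmod\ell$. The point $(m,u,t)$ of $Y$ is integral at the primes of $S$ by approximation. At the other primes $x_3,\dots,x_k$ are integral, and by \eqref{e:surface} so are
$$x_2=\frac{u-B}{u_2},\qquad x_1=\frac{\Delta(t)/u-C}{u_2}.$$
Hence this point is an integer zero of $P$.
\end{proof}

\begin{Rem}\label{r:B0}
The proof used only that no triple $(U,S,\cB_0)$ is an obstruction.
\end{Rem}

\section{Proof of Lemmas \ref{l:order} and \ref{l:section}}\label{s:tech1}

\begin{proof}[Proof of Lemma \ref{l:order}]
We allow rational coefficients and argue by induction on $n$. Call a set of variables \emph{reachable} if it arises from a circuit by finitely many steps $V\mapsto V\cup\{z\}$, where $z\notin V$ does not occur in $G_V$. We must show that the set of all variables is reachable.

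As $P$ is not of product type, it does not contain the product of all its variables. So a circuit exists. Let $V$ be a maximal reachable set, and suppose that its complement $W$ is nonempty. Then every variable of $W$ occurs in $G=G_V$. A multilinear polynomial in $W$ which is divisible by $G$ is therefore a constant multiple of $G$, and
$$P=GQ+E,\qquad Q\in\Q[V],\quad G,E\in\Q[W].$$
Let $y$ be a new variable. The polynomial $P'=Gy+E$ has at least two and fewer than $n$ variables. It is not of product type, since otherwise $P$ would be. By induction $W\cup\{y\}$ is reachable for $P'$.

Pick $x\in V$. Over the field $\Q(V\setminus\{x\})$, the polynomial $P$ arises from $P'$ by an invertible affine substitution $y=Q_1x+Q_0$. Such a substitution preserves the vanishing of each $\partial_I$. If $y$ belongs to a set $V'$, it preserves the linear span of the coefficients that define $G_{V'}$. If not, it acts on these coefficients by an automorphism which preserves the degree in each variable. Hence $W\cup\{x\}$ is reachable for $P$.

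We claim that $G_{V'}$ is constant whenever $V'\supset W\cup\{x\}$. The remaining variables can then be added in any order. Suppose the claim fails, and substitute a complex zero of $G_{V'}$ for the variables outside $V'$. These all belong to $V$, so $G$ and $E$ are unchanged, while $P$ becomes a constant $c$. It follows that $Q$ becomes a constant $q$, and $Gq+E=c$. Since $G$ is not constant, $q$ and $c$ are rational. But then $P=G\,(Q-q)+c$ is of product type, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:section}]
We first note that $u_i$ is irreducible over $\Q(z)$ for $0\le i\le k-2$. Indeed, its part of highest degree in $x$ is
$$\sum_{\nu>i}a_\nu\prod_{\mu>i,\ \mu\ne\nu}x_\mu=x_{i+1}A_0+a_{i+1}x_{i+2}\cdots x_k .$$
This is irreducible, because $A_0\neq0$ is divisible by none of $x_{i+2},\dots,x_k$.

If $\lambda_j=z_j$, let $y=(z_{j+1},\dots,z_l,x_1,\dots,x_k)$. If $\lambda_j=u_i$, where $2\le i\le k-2$, let $y=(x_1,\dots,x_i,t)$. In both cases $(\lambda_1,\dots,\lambda_j,y)$ is a birational system of coordinates on $\A^n$, valid at the generic point of $X$. By \eqref{e:chain} the original coordinates belong to $K_{j-1}[\lambda_j,y]$. We claim that for some variable $y_0$ among the $y$ we have
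$$P=Ay_0+A',$$
where $A,A'\in K_{j-1}[\lambda_j,y]$ are free of $y_0$ and $A$ does not vanish identically at $e$.

Let $\lambda_j=z_j$. By Lemma \ref{l:order} and \textsc{Gauss's} lemma, the coefficients of the nonconstant monomials in $y$ are coprime in $K_{j-1}[z_j]$. One of them is therefore nonzero at $e$, and the claim follows.

Let $\lambda_j=u_i$. Then $P$ is multilinear in $x_1,\dots,x_i$ over $K_{j-1}[u_i,t]$. The coefficient of $x_1\cdots x_i$ is $u_i$, which settles the case $e\ne0$. The coefficient of the nonconstant monomial $x_1\cdots x_{i-1}$ is $w_i$. Suppose that it is divisible by $u_i$ in $K_{j-1}[u_i,t]$. This ring is a localization of $\Q(z)[x_{i+1},\dots,x_k]$ in which the prime element $u_i$ remains a nonunit. So $u_i$ divides $w_i$ already before localization. By \eqref{e:chain} it then divides $u_{i-1}$, which is irreducible and of higher degree. This contradiction settles the case $e=0$.

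Now give general rational values to the variables $y$ other than $y_0$, and put $y_0=-A'/A$. Then $A$ is a unit at $e$, so all coordinates of the resulting section are regular at $e$. Forgetting $y_0$ maps $X$ birationally to an affine space, so for general values the section lies in $U$.
\end{proof}

\section{Proof of Lemmas \ref{l:sound} and \ref{l:search}}\label{s:tech2}

\begin{proof}[Proof of Lemma \ref{l:sound}]
Let $(U,S,\mathcal A)$ be an obstruction and suppose that $P$ has an integer zero. After a translation this zero is the origin. It may be a singular point of $X$, so we first join it to $U$ by a rational curve.

Let $d\ge1$ be the order of $P$ at the origin, and let $x_1$ occur in the homogeneous part of degree $d$. Write $P=x_1A+A'$, with $A$ and $A'$ free of $x_1$. Then $A$ has order exactly $d-1$, and $A'$ has order at least $d$. For general $w\in\Q^{n-1}$ the rational curve
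$$\gamma(s)=\bigl(-A'(sw)/A(sw),\ sw\bigr)$$
in $X$ is regular at $s=0$ and satisfies $\gamma(0)=0$ and $\gamma(1)\in U$.

Replace $s$ by $s^N$, where $N$ annihilates $\mathcal A$. This multiplies the residues at $s=0$ by $N$. So each $\gamma^*\alpha$, $\alpha\in\mathcal A$, becomes unramified there and has a value $\alpha_0\in\Br(\Q)$. For each place $v$ take a small $s_v\in\Q_v^\times$. Then $x_v=\gamma(s_v)$ lies in $U_v$, and $\inv_v\alpha(x_v)=\inv_v\alpha_0$. By (i) these invariants vanish for $v\notin S$. By reciprocity their sum over $S$ is zero, contrary to (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:search}]
An obstruction remains an obstruction when $U$ is made smaller. So we need only consider principal open sets $U$, and classes given by \textsc{Azumaya} algebras which are free over $\Q[U]$. Such an algebra is described by a multiplication table. Smoothness of $U$ and the \textsc{Azumaya} condition can be checked by computing with polynomial ideals. We can therefore list all candidates $(U,S,\mathcal A)$, and it remains to decide (i) and (ii) for each of them.

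We use two decidability theorems. By \textsc{Tarski} \cite{Tar} the first order theory of $\R$ is decidable. By \textsc{Ax} \cite{Ax} one can decide whether a first order sentence about valued fields holds in $\Q_p$ for all $p$. Since the condition that a given integer is a unit is such a sentence, one can also decide this for a single $p$, or for all $p\notin S$.

That an algebra with given structure constants is a matrix algebra is a first order condition on these constants. Hence (i) is decidable.

For fixed $p$, a central simple $\Q_p$-algebra of degree $N$ has invariant $a/N$ if and only if it contains a subfield generated by a primitive $(p^N-1)$-th root of unity $\zeta$, and an element $\pi$ with $\pi\zeta=\zeta^p\pi$ and $\pi^N=p^a$. This too is a first order condition. Over $\R$ the invariant only records whether the algebra is split. So for each $v\in S$ we can compute the finite set of vectors $(\inv_v\alpha(x))_{\alpha\in\mathcal A}$ with $x\in U_v$. This decides (ii).
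\end{proof}

\section{Proof of Theorem \ref{t:forms}}\label{s:forms}

Let $d=\deg F$. We solve $F=b$ by induction on $n$. The cases $b=0$ and $n=1$ are trivial. If $F$ is reducible, then $F=F_1F_2$, where $F_1$ and $F_2$ satisfy the hypotheses of the theorem and involve disjoint sets of variables. We then solve $F_1=b$ and $F_2=1$.

So let $F$ be irreducible, $n\ge2$ and $b\ne0$. Then $P=F-b$ is not of product type, and $X$ is smooth by \textsc{Euler's} identity. We use the notation of Section \ref{s:tower}. In particular $\cB_0\subset\Br(X)$.

\begin{Lem}\label{l:two}
The group $\cB_0$ has order at most two and meets $\Br(\Q)$ trivially.
\end{Lem}

\begin{proof}
We may assume $k\ge3$. In the coordinates \eqref{e:Y}, the residue of $\alpha_\chi$ along $u=0$ is $\pm\chi$. This gives the second assertion. Let $\alpha_\chi\in\cB_0$. We derive two conditions on $\chi$.

First, since $\alpha_\chi\in\Br(Y)$, its residue $\chi$ is unramified on $\{h\ne0\}\subset\A^r$. If a cyclic extension has ramification index $N$ along a divisor, the residue field of the divisor contains the $N$-th roots of unity. The components of $\{h=0\}$ are rational over $\Q$, so $N\le2$ for each of them. As $\A^r$ is geometrically simply connected, it follows that
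\begin{equation}\label{e:chi}
\chi=\chi_0+\chi_E .
\end{equation}
Here $\chi_0$ comes from $\Q$, the polynomial $E$ is a product of distinct irreducible factors of $h(\lambda)$, each factor being fixed once and for all, and $\chi_E$ is the character of $\sqrt E$.

Secondly, let $Z$ be a $\Q$-irreducible component of $\{\Delta=0\}\subset\{h\ne0\}\times\A^1$ which dominates $\A^r$. It exists by \eqref{e:deg}. By \eqref{e:surface}, $X\cap\{h\ne0\}$ is given by $uu'=\Delta$. Since $X$ is smooth, $\Delta$ vanishes simply on $Z$. Hence $u$ is a uniformizer along the divisor $\{u=0\}$ lying over $Z$, whose function field is $\Q(Z)(u')$. The residue of $\alpha_\chi$ there is zero, so $\chi$ becomes trivial over $\Q(Z)$.

We now use homogeneity. Let $W$ be the affine space with coordinates $z,x_3,\dots,x_k$, so that $\Q(W)=\Q(\lambda,t)$. We have $\Delta=u_2(b-\varphi)$, where
$$\varphi=F|_{x_1=x_2=0}-BC/u_2$$
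is homogeneous of degree $d$ on $W$. By \eqref{e:deg}, $\varphi\notin\Q(\lambda)$. The polynomial $u_2\varphi$ has degree at most two in each variable and $u_2$ is multilinear. So the order of $\varphi$ along each prime divisor of $W$ lies between $-1$ and $2$. Write $\varphi=c\psi^e$, with $c\in\Q^\times$ and $\psi\in\Q(W)$, where the orders of $\psi$ have no common divisor. Then $e\in\{1,2\}$, and $\psi$ is homogeneous of degree $q=d/e$. If $e=2$, then $\psi$ is a squarefree polynomial.

For $a\in\overline\Q^\times$ let $Z_a$ be the level set $\{\psi=a\}$. The map $(s,w)\mapsto(s,sw)$ identifies $\Gm\times Z_a$ with $\{as^q=\psi\}$. By \textsc{Kummer} theory this variety is irreducible, with function field $\overline\Q(W)(\psi^{1/q})$. So $Z_a$ is irreducible. Thus $Z$ has at most $e$ geometric components, and each is birational to some $Z_a$.

The function $E$ in \eqref{e:chi} is a homogeneous polynomial on $W$, and it is a square in $\overline\Q(Z_a)$. Since $E(sw)=s^{\deg E}E(w)$, it is a square in $\overline\Q(W)(\psi^{1/(2q)})$. Hence $E$ or $E\psi$ is a square in $\overline\Q(W)=\overline\Q(\lambda,t)$. The first case means $E=1$, and the second can hold for at most one $E$.

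If $e=1$, then $Z$ is geometrically irreducible, so no nonzero $\chi_0$ becomes trivial over $\Q(Z)$. Thus $\chi$ is determined by $E$, and there are at most two possibilities.

Let $e=2$. The irreducible factors of $E$ on $W$ lie in $\Q(\lambda)$, because $u_2,\dots,u_{k-2}$ are irreducible over $\Q(z)$. If $E\psi$ were a square, the squarefree polynomial $\psi$ would be a product of such factors, contrary to $\varphi\notin\Q(\lambda)$. So $E=1$, and $\chi=\chi_0$ becomes trivial over the field of constants of $Z$. This field has degree at most two, so again there are at most two possibilities.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:forms}]
Let $\mu=y_1\cdots y_d$ be a monomial of $F$, with coefficient $c_\mu\ne0$. Put $f_i=\partial_{y_1}\cdots\partial_{y_i}P$, so that $f_d=c_\mu$. Solving for $y_d,\dots,y_1$ as in \eqref{e:chain}, we see that $f_1,\dots,f_{d-1}$ and the variables not in $\mu$ give an isomorphism
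\begin{equation}\label{e:torus}
X_\mu:=X\cap\{f_1\cdots f_{d-1}\ne0\}\cong\Gm^{d-1}\times\A^{n-d}
\end{equation}
over $\Z[1/c_\mu]$. For every $p$ some $c_\mu$ is prime to $p$. Hence $X(\R)$ and all $X(\Z_p)$ are nonempty. As $X$ is smooth, the sets $U_v$ are dense in them. By Remark \ref{r:B0} we are done if $\cB_0=0$.

Otherwise $\cB_0=\{0,\alpha\}$ with $\alpha\notin\Br(\Q)$. It suffices to show that $\alpha$ is nonconstant on $X(\R)$ or on some $X(\Z_p)$. For then the sum of its invariants takes both values $0$ and $\frac12$, and no $(U,S,\cB_0)$ is an obstruction.

By \eqref{e:torus} the restriction of $\alpha$ to $X_\mu$ can be written uniquely in terms of quaternion algebras as
$$\alpha=\alpha_0+\sum_i(e_i,f_i)+\sum_{i<j}\varepsilon_{ij}(f_i,f_j),$$
with $\alpha_0\in\Br(\Q)$, $e_i\in\Q^\times/\Q^{\times2}$ and $\varepsilon_{ij}\in\{0,1\}$. Suppose that some $\varepsilon_{ij}\ne0$ for some $\mu$. Then the real invariant, as a function of the signs of the $f_i$, is a multilinear polynomial of degree two over $\Z/2$. So it is not constant.

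Suppose that all $\varepsilon_{ij}$ vanish for all $\mu$. Then $\Q(\sqrt{e_1},\dots,\sqrt{e_{d-1}})$ is the smallest number field over which $\alpha$ becomes constant. It is therefore independent of $\mu$ and different from $\Q$. Choose a prime $p$ which ramifies in it, and then $\mu$ with $p\nmid c_\mu$. Some $\Q(\sqrt{e_i})$ is ramified at $p$, so $(e_i,\cdot)$ is nonconstant on $\Z_p^\times$. Letting $f_i$ vary in $\Z_p^\times$ in \eqref{e:torus}, we see that $\alpha$ is nonconstant on $X(\Z_p)$.
\end{proof}

\section{On the number of equations}\label{s:number}

The substitutions $x_i\mapsto Mx_i+a_i$ preserve multilinearity, so Theorem \ref{t:main} remains true if congruence conditions are imposed on the unknowns. On the other hand, one can neither raise the degree nor add a second equation.

\begin{Prop}
Solvability in integers is undecidable for one equation of degree at most two in each variable, and for systems of two multilinear equations.
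\end{Prop}

\begin{proof}
It is well known that, by introducing new unknowns, any polynomial equation can be turned into a system of equations of the forms $x_i=1$, $x_i=x_j$, $x_i+x_j=x_k$ and $x_ix_j=x_k$, with distinct indices in each equation. These equations are multilinear. The sum $E$ of the squares of the corresponding polynomials has degree at most two in each variable. So the first assertion follows from \cite{Mat}.

Let $\widetilde E$ be the multilinear polynomial obtained from $E$ by replacing each $x_i^2$ with $x_iy_i$. The multilinear equation
$$\prod_i\bigl(1+3(x_i-y_i)\bigr)=1$$
holds in integers exactly when $x_i=y_i$ for all $i$. Together with $\widetilde E=0$ it is therefore solvable if and only if $E=0$ is.
\end{proof}

Our algorithm runs two searches at once, and we have not estimated the time they take. We have also made essential use of the freedom to choose signs, in Lemma \ref{l:wide}. This leaves two questions.

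\begin{Prob}
How large can the smallest integer zero of a solvable multilinear equation be, in terms of $n$ and the coefficients? Is it decidable whether a multilinear polynomial has a zero in nonnegative integers?
\end{Prob}

\begin{thebibliography}{CTX13}

\bibitem[Ax68]{Ax} J.~Ax, \emph{The elementary theory of finite fields}, Ann. of Math. (2) \textbf{88} (1968), 239--271.

\bibitem[BF20]{BF} A.~B\"ottcher and L.~Fukshansky, \emph{Representing integers by multilinear polynomials}, Res. Number Theory \textbf{6} (2020).

\bibitem[CTH16]{CTH} J.-L.~Colliot-Th\'el\`ene and D.~Harari, \emph{Approximation forte en famille}, J. Reine Angew. Math. \textbf{710} (2016), 173--198.

\bibitem[CTS21]{CTS} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[CTX09]{CTX1} J.-L.~Colliot-Th\'el\`ene and F.~Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. \textbf{145} (2009), 309--363.

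\bibitem[CTX13]{CTX2} J.-L.~Colliot-Th\'el\`ene and F.~Xu, \emph{Strong approximation for the total space of certain quadric fibrations}, Acta Arith. \textbf{157} (2013), 169--199.

\bibitem[GS06]{GSz} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[GS81]{GSe} F.~Grunewald and D.~Segal, \emph{How to solve a quadratic equation in integers}, Math. Proc. Cambridge Philos. Soc. \textbf{89} (1981), 1--5.

\bibitem[Har94]{Har} D.~Harari, \emph{M\'ethode des fibrations et obstruction de Manin}, Duke Math. J. \textbf{75} (1994), 221--260.

\bibitem[Mat93]{Mat} Yu.~Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem[Ser97]{Ser} J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, third edition, Vieweg, 1997.

\bibitem[Sie72]{Sie} C.~L.~Siegel, \emph{Zur Theorie der quadratischen Formen}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1972), 21--46.

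\bibitem[Tar51]{Tar} A.~Tarski, \emph{A decision method for elementary algebra and geometry}, University of California Press, 1951.

\end{thebibliography}

\end{document}
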